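\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Ek}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[H\"older spectrum via the fourth moment]{A fourth moment proof of the
H\"older property for the spectrum of substitution flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Solomyak proved that almost every suspension flow over a
substitution with a second expanding eigenvalue has H\"older continuous
spectral measures away from zero. We deduce this from Parseval's identity and
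an elementary count of additive quadruples of prefixes. The proof uses neither
Riesz products nor Diophantine approximation, and the characteristic polynomial
need not be irreducible. We also give short proofs of their bound for the
dimension of the exceptional set and of their two theorems on self-similar flows.
\end{abstract}

\maketitle

\section{Introduction}

A primitive substitution, together with a choice of length for each letter,
defines a flow on a space of tilings of the line. Whether this flow is weakly
mixing depends on the lengths and on the eigenvalues of the substitution matrix,
see \cite{CS}. The first quantitative results are due to Bufetov and Solomyak
\cite{BS14}. Their first main theorem \cite[Theorem 4.1]{BS14} states that if
the characteristic polynomial is irreducible and has at least two roots outside
the unit circle, then for almost every choice of lengths the spectral measures
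are H\"older continuous away from zero.

Our purpose is to give a simpler proof. The result is Theorem~\ref{th-main}
below, in which irreducibility is no longer assumed.

The proof in \cite{BS14} has two stages. First, matrix Riesz products and
return words bound the twisted ergodic integrals in terms of the distances from
a linear recurrent sequence to the integers. Second, the Erd\H{o}s--Kahane
argument \cite{Erd,Kah} shows that these distances are seldom all small.
Following an idea of Forni \cite{Forni}, the second stage was considerably
simplified in \cite{BS21} by passing to a vector form, which is the simplest
approach known to us. Variants of this scheme underlie
\cite{BS18,AFS,BMS,MS}.

We use neither stage. A substituted word of length $N$ defines a broken line in
$\Z^m$, and the twisted sums are Fourier transforms of subsets of this line.
After division by $N$, their fourth moment is at most $N^{-4}$ times the number
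of solutions of $y_1+y_2=y_3+y_4$ on the line. Since there are essentially $N$
frequencies to control, any power saving over the trivial count $N^3$ gives the
theorem. The saving has a geometric source. In suitable coordinates the line is
a graph of H\"older exponent $\alpha<1$, and such a graph cannot contain the
double of a nearly extremal chord. This excludes a fixed proportion of the
candidate solutions at every scale.

Saving a power in additive energy by induction on scales is a known technique
for regular fractal sets, see Dyatlov and Zahl \cite{DZ} and Cladek and Tao
\cite{CT}, and we borrow it from there. The passage from a moment to a supremum
by means of a derivative bound is familiar from the large sieve \cite{Gal}. We
have not seen these ideas applied to the present problem.

Section 2 contains the notation and two standard lemmas, and Section 3 proves
the main theorem. The other two sections are not needed for that proof; they
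recover the remaining principal results of \cite{BS14}. Section 4 bounds the
dimension of the exceptional set. The fourth moment does not give this bound,
and there we use a shortened form of the original scheme. Section 5 treats
self-similar flows. From the theory of substitutions we take for granted only
unique ergodicity and the formula for letter frequencies \cite[Chapter 5]{Queff}.

\section{Estimating spectral measures via exponential sums}

\subsection{Substitutions and flows}
Let $\zeta$ be a primitive substitution on $\{1,\dots,m\}$, $m\ge2$. The
population vector $\ell(w)\in\Z^m$ of a word $w$ counts the occurrences of each
letter, and the substitution matrix $\Sf$ satisfies $\ell(\zeta(w))=\Sf\ell(w)$.
We write $\ip{y}{z}=\sum y_iz_i$, also for complex vectors, and
$e(t)=e^{2\pi it}$. Let $\theta>1$ be the Perron--Frobenius eigenvalue and $u$
the positive eigenvector of $\Sf^t$, normalized by $\max u_b=1$. Put
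$u_*=\min u_b$ and $L(w)=\ip{u}{\ell(w)}$. Then
\[
L(\zeta(w))=\theta L(w),\qquad u_*|w|\le L(w)\le |w|.
\]
The words $\zeta^n(b)$, where $b$ is a letter, are called \emph{$n$-blocks},
and their subwords are called \emph{admissible}. By primitivity, an admissible
word occurs in all blocks of sufficiently high order. In particular, for every
$n$ it lies in a concatenation of $n$-blocks.

Let $X_\zeta$ be the shift space of two-sided sequences with admissible
subwords. For a positive vector $s\in\R^m$, let $h_t$ be the suspension flow
over $X_\zeta$ with roof function $x\mapsto s_{x_0}$. It has a unique invariant
probability measure. The spectral measure of $f\in L^2$ is defined by
\[
\int_\R e(\om t)\,d\sigma_f(\om)=\int (f\circ h_t)\,\overline f .
\]
We write $\sigma_a$ when $f$ is the indicator of $\{(x,t):x_0=a\}$. Up to a
linear change of time, $s$ belongs to the simplex
$\Delta=\{s:\ s_i>0,\ \sum s_i=1\}$.

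\subsection{Broken lines and exponential sums}
The \emph{broken line} of a word $w$ is the set
\[
\Lambda(w)=\{\ell(p):\ p\text{ is a prefix of }w,\ 0\le|p|<|w|\}\subset\Z^m .
\]
It has $|w|$ points. Let $\Lambda_a(w)$ be the subset given by the prefixes
that are followed by the letter $a$. Cutting an $(n+k)$-block into $n$-blocks
gives
\begin{equation}\label{eq-cut}
\Lambda(\zeta^{n+k}(b))=\bigsqcup_{pc}\bigl(\Sf^n\ell(p)+\Lambda(\zeta^n(c))\bigr),
\qquad \sum_{pc}u_c=\theta^ku_b,
\end{equation}
where $pc$ runs over the nonempty prefixes of $\zeta^k(b)$ and $c$ is the last
letter. The same decomposition holds for $\Lambda_a$. For $\xi\in\R^m$ put
\[
\Phi_a(w,\xi)=\sum_{y\in\Lambda_a(w)}e(-\ip{\xi}{y}),\qquad
T_n(\xi)=\max_{a,b}\frac{|\Phi_a(\zeta^n(b),\xi)|}{\theta^nu_b}.
\]
The function $T_n$ is even, $\Z^m$-periodic, and bounded by $1/u_*$.

The first lemma is the usual Fej\'er kernel estimate, cf.\ \cite{Hof,BS14}.

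\begin{lemma}\label{lem-fejer}
For $f\in L^2$, $\om\in\R$ and $r>0$,
\begin{equation}\label{eq-fejer}
\sigma_f([\om-r,\om+r])\le\pi^2r^2
\Bigl\|\int_0^{1/(2r)}e(-\om t)\,f\circ h_t\,dt\Bigr\|_2^2 .
\end{equation}
If $r\le1$ and $n=\lfloor\frac12\log_\theta(1/r)\rfloor$, then
\begin{equation}\label{eq-red}
\sigma_a([\om-r,\om+r])\le C_s\bigl(T_n(\om s)^2+r\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=1/(2r)$. The squared norm in \eqref{eq-fejer} equals
\[
\int_\R\Bigl(\frac{\sin\pi R(\om'-\om)}{\pi(\om'-\om)}\Bigr)^2d\sigma_f(\om'),
\]
and the integrand is at least $(\pi r)^{-2}$ when $|\om'-\om|\le r$. This proves
\eqref{eq-fejer}.

Now let $f$ be the indicator of $\{x_0=a\}$. An orbit segment of length $R$
consists of complete $n$-blocks and at most two pieces of length $O(\theta^n)$.
The twisted integral over a complete block $\zeta^n(b)$ has modulus
\[
\Bigl|\int_0^{s_a}e(-\om t)\,dt\Bigr|\cdot|\Phi_a(\zeta^n(b),\om s)|
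\le s_a\theta^nu_b\,T_n(\om s),
\]
and the time spent in this block is at least $\theta^nu_b\min s_i$. So the whole
integral is $O(RT_n(\om s)+\theta^n)$. Since $r\theta^n\le r^{1/2}$,
\eqref{eq-red} follows.
\end{proof}

The second lemma is a weak form of the discrepancy bounds in \cite{DT,Adam}.

\begin{lemma}\label{lem-dev}
Let $\varphi\in\C^m$ and $\beta>0$ satisfy $(\Sf^t)^n\varphi=O(\theta^{\beta n})$.
Then $|\ip{\varphi}{\ell(w)}|\le CL(w)^\beta$ for all admissible $w$.
\end{lemma}

\begin{proof}
Let $D_n(\varphi)$ be the maximum of $|\ip{\varphi}{\ell(w)}|$ over the subwords
of $n$-blocks. Up to boundedly many letters, such a subword is the image under
$\zeta$ of a subword of an $(n-1)$-block. Hence
$D_n(\varphi)\le D_{n-1}(\Sf^t\varphi)+C|\varphi|$, and
\[
D_n(\varphi)\le C\sum_{j\le n}|(\Sf^t)^j\varphi|=O(\theta^{\beta n}).
\]
Given a nonempty $w$, take the least $n\ge0$ with $u_*\theta^n\ge L(w)$. Then
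$\theta^n=O(L(w))$, and $w$ meets at most two consecutive $n$-blocks.
\end{proof}

\section{The H\"older property for almost every roof vector}

\begin{theorem}\label{th-main}
Let $\zeta$ be a primitive substitution whose matrix has an eigenvalue
$\lambda\ne\theta$ with $|\lambda|>1$. There is $\gamma=\gamma(\zeta)>0$ such
that for Lebesgue almost every $s\in\Delta$ and every $B>1$ there is $C=C(s,B)$
with
\begin{equation}\label{eq-holder}
\sigma_a([\om-r,\om+r])\le Cr^\gamma
\quad\text{for all letters }a,\ \ |\om|\in[B^{-1},B],\ \ 0<r\le1.
\end{equation}
\end{theorem}

The \emph{energy} $E(W)$ of a word $W$ is the number of solutions of
$y_1+y_2=y_3+y_4$ with all $y_i\in\Lambda(W)$. Trivially $E(W)\le|W|^3$.

\begin{prop}\label{prop-energy}
Under the assumptions of Theorem~\ref{th-main}, there is $\eps\in(0,1)$ such
that $E(\zeta^n(b))=O(\theta^{(3-\eps)n})$ for every letter $b$.
\end{prop}

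We begin by deducing the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{th-main}]
For $\gamma\in(0,1)$ and an integer $B\ge2$, let
\begin{equation}\label{eq-bad}
\Ek_n(\gamma,B)=\bigl\{s\in\Delta:\ T_n(\om s)>\theta^{-\gamma n}
\text{ for some }\om\in[B^{-1},B]\bigr\}.
\end{equation}
By \eqref{eq-red} and the evenness of $T_n$, the estimate \eqref{eq-holder}
holds for all $s$ outside
\[
\Ek(\gamma)=\bigcup_{B\ge2}\limsup_{n\to\infty}\Ek_n(\gamma,B).
\]
We show that this set is null for $\gamma=\eps/6$.

By orthogonality of characters,
$\int_{[0,1]^m}|\Phi_a(W,\xi)|^4\,d\xi\le E(W)$. Bounding the maximum in $T_n^4$
by a sum and using Proposition~\ref{prop-energy}, we get
\begin{equation}\label{eq-L4}
\int_{[0,1]^m}T_n(\xi)^4\,d\xi\le C\theta^{-(1+\eps)n}.
\end{equation}
The sum $\Phi_a(\zeta^n(b),\om s)$ has $O(\theta^n)$ terms, each with
$\om$-derivative $O(\theta^n)$, uniformly in $s\in\Delta$. Thus
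$\om\mapsto T_n(\om s)$ has Lipschitz constant $O(\theta^n)$. If
$s\in\Ek_n(\gamma,B)$, it follows that
$T_n(\om s)\ge\frac12\theta^{-\gamma n}$ on a subinterval of $[B^{-1},B]$ of
length $C^{-1}\theta^{-(1+\gamma)n}$. The change of variables $\xi=\om s$ has
Jacobian proportional to $\om^{m-1}$, so
\begin{align*}
\theta^{-(1+5\gamma)n}\,{\rm Leb}(\Ek_n(\gamma,B))
&\le C\int_\Delta\int_{1/B}^BT_n(\om s)^4\,d\om\,ds\\
&\le C_B\int_{[0,B]^m}T_n(\xi)^4\,d\xi\le C_B'\,\theta^{-(1+\eps)n},
\end{align*}
by periodicity and \eqref{eq-L4}. Hence
${\rm Leb}(\Ek_n(\gamma,B))\le C_B'\theta^{-\eps n/6}$, and the Borel--Cantelli
lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-energy}]
{\bf Step 1: a nearly extremal word.}
Take $\varphi\ne0$ with $\Sf^t\varphi=\lambda\varphi$, and put
$g(w)=\ip{\varphi}{\ell(w)}$. By the Perron--Frobenius theorem,
$\alpha=\log_\theta|\lambda|$ lies in $(0,1)$. Let
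\[
G=\sup\{|g(w)|/L(w)^\alpha:\ w\text{ admissible and nonempty}\}.
\]
Then $G>0$, and $G<\infty$ by Lemma~\ref{lem-dev}. Since $2^\alpha<2$, some
admissible $w$ satisfies $2|g(w)|>G(2L(w))^\alpha$. Replacing $w$ by $\zeta(w)$
multiplies both sides by $|\lambda|>1$, so we may assume that they differ by
more than $6G$. As $(t+2)^\alpha\le t^\alpha+2$, we then have
\begin{equation}\label{eq-w}
2|g(w)|-4G>G\,(2L(w)+2)^\alpha .
\end{equation}
Fix this $w$, and fix $k\ge1$ such that every $k$-block contains $w$ followed
by at least one more letter.

\smallskip
{\bf Step 2: a gain at every scale.}
Consider the sets $\Gamma=z+\Lambda(W)$, with $z\in\Z^m$ and $W$ admissible. The
difference $d$ of two points of $\Gamma$ is, up to sign, the population vector
of a subword of $W$. Therefore
\begin{equation}\label{eq-graph}
|\ip{\varphi}{d}|\le G\,|\ip{u}{d}|^\alpha .
\end{equation}
Call a pair $(y,y')$ a \emph{hit} if $y+y'\in\Gamma$. Let $H_n$ be the least
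number such that, for all such $\Gamma$ and all letters $b,b'$, the set
$\Lambda(\zeta^n(b))\times\Lambda(\zeta^n(b'))$ contains at most
$H_n\theta^{2n}u_bu_{b'}$ hits. Clearly $H_n\le u_*^{-2}$. We claim that
\begin{equation}\label{eq-gain}
H_{n+k}\le(1-u_*^2\theta^{-2k})\,H_n .
\end{equation}

By \eqref{eq-cut}, the set
$\Lambda(\zeta^{n+k}(b))\times\Lambda(\zeta^{n+k}(b'))$ splits into cells
indexed by pairs of prefixes $(pc,p'c')$ of $\zeta^k(b)$ and $\zeta^k(b')$.
Each cell is a translate of $\Lambda(\zeta^n(c))\times\Lambda(\zeta^n(c'))$.
Translating $\Gamma$ accordingly, we see that it contains at most
$H_n\theta^{2n}u_cu_{c'}$ hits. These bounds add up to
$H_n\theta^{2(n+k)}u_bu_{b'}$. So \eqref{eq-gain} follows if some cell contains
no hit.

Choose prefixes $pw$ of $\zeta^k(b)$ and $p'w$ of $\zeta^k(b')$, both proper.
Consider the cell that begins after $(p,p')$ and the cell that begins after
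$(pw,p'w)$. If both contain hits, then two points of $\Gamma$ differ by
\[
d=2\,\Sf^n\ell(w)+y_1+y_2-y_3-y_4,
\]
where each $y_i$ lies on the broken line of an $n$-block. Thus
$0\le\ip{u}{y_i}\le\theta^n$ and
$|\ip{\varphi}{y_i}|\le G\theta^{\alpha n}=G|\lambda|^n$, whence
\[
|\ip{u}{d}|\le\theta^n(2L(w)+2),\qquad
|\ip{\varphi}{d}|\ge|\lambda|^n(2|g(w)|-4G).
\]
In view of \eqref{eq-w}, this contradicts \eqref{eq-graph}. The claim is proved.

\smallskip
{\bf Step 3: conclusion.}
By \eqref{eq-gain}, $H_n=O(\theta^{-\eps n})$ for some $\eps\in(0,1)$. Let
$W=\zeta^n(b)$. For fixed $y_3$, the solutions of $y_1+y_2=y_3+y_4$ in
$\Lambda(W)$ correspond to the hits $(y_1,y_2)$ for $\Gamma=y_3+\Lambda(W)$.
Hence $E(W)\le|W|\,H_n\theta^{2n}=O(\theta^{(3-\eps)n})$.
\end{proof}

\section{Dimension of the exceptional set}

The following refinement is \cite[Theorem 4.2]{BS14}.

\begin{theorem}\label{th-dim}
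Let $\zeta$ be primitive. Suppose that the characteristic polynomial of $\Sf$
is irreducible and has exactly $q<m-1$ roots of modulus at most one. For every
$\eta>0$ there is $\gamma>0$ such that \eqref{eq-holder} holds, for all $B>1$,
for every $s\in\Delta$ outside a set of Hausdorff dimension at most $q+\eta$.
\end{theorem}

Fix a nonempty word $v$, with first letter $c_0$, such that $vc_0$ is
admissible. Given $\xi\in\R^m$, let $\tau_n=\ip{\xi}{\Sf^n\ell(v)}$, let $K_n$
be an integer nearest to $\tau_n$, and write $\|\tau_n\|=|\tau_n-K_n|$. Suppose
that $P(t)=\sum_{i=0}^D P_it^i$ is a monic integer polynomial such that
$\sum_iP_i\tau_{n+i}=0$ for all $n\ge0$. Define the \emph{digits}
\[
d_n=\sum_iP_iK_{n+i}=\sum_iP_i(K_{n+i}-\tau_{n+i})\in\Z .
\]
They are a scalar version of the vector digits of \cite[Section 3]{BMS}. The
next lemma rests on the same cancellation as \cite[Proposition 4.4]{BS14}.

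\begin{lemma}\label{lem-digits}
We have $T_N(\xi)\le C\exp\bigl(-c_1\sum_{n<N}d_n^2\bigr)$, where $C,c_1>0$
depend only on $\zeta$, $v$ and $P$.
\end{lemma}

\begin{proof}
By \eqref{eq-cut},
\[
\Phi_a(\zeta^{n+k}(b),\xi)=\sum_{pc}e(-\ip{\xi}{\Sf^n\ell(p)})\,
\Phi_a(\zeta^n(c),\xi).
\]
For $k=1$ the triangle inequality gives $T_{n+1}\le T_n$. Now fix $k$ such that
every $k$-block contains $vc_0$. The sum then has two terms indexed by prefixes
of the form $pc_0$ and $pvc_0$, and they differ by the factor $e(-\tau_n)$. Since
$|1+e(\tau)|\le2-\|\tau\|^2$, we obtain
\[
T_{n+k}\le(1-u_*\theta^{-k}\|\tau_n\|^2)\,T_n .
\]
Put $\Sigma=\sum_{0\le n\le N-k}\|\tau_n\|^2$. Iterating along the residue class
modulo $k$ that contributes most to $\Sigma$ gives
$T_N\le u_*^{-1}\exp(-u_*\theta^{-k}\Sigma/k)$. Finally, the second formula for
$d_n$ and the Cauchy--Schwarz inequality give $\sum_{n<N}d_n^2\le C(1+\Sigma)$.
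\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-dim}]
It suffices to bound the dimension of the set $\Ek(\gamma)$ from Section 3. By
the Cayley--Hamilton theorem we may take for $P$ the characteristic polynomial
of $\Sf$. Let $\xi=\om s$, with $s\in\Ek_N(\gamma,B)$ and $\om$ as in
\eqref{eq-bad}. For large $N$, Lemma~\ref{lem-digits} gives
$\sum_{n<N}d_n^2\le C_1\gamma N$, with $C_1$ independent of $\gamma$ and $B$.
For any $t>0$, the number of integer vectors with this property is at most
\[
e^{tC_1\gamma N}\Bigl(\sum_{d\in\Z}e^{-td^2}\Bigr)^N=:e^{\kappa N}.
\]
With $t=\gamma^{-1/2}$ we have $\kappa\to0$ as $\gamma\to0$. There are $O_B(1)$
choices for $K_0,\dots,K_{m-1}$. As $P$ is monic, these numbers and
$d_0,\dots,d_{N-1}$ determine $K_N,\dots,K_{N+m-1}$.

Since $P$ is irreducible, the vectors $\Sf^i\ell(v)$, $0\le i<m$, span $\R^m$.
So if $\xi$ and $\xi'$ have the same $K_N,\dots,K_{N+m-1}$, then
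$(\Sf^t)^N(\xi-\xi')=O(1)$. It follows that the component of $\xi-\xi'$ in the
expanding subspace of $\Sf^t$ is $O(\rho^{-N})$, for some $\rho=\rho(\Sf)>1$.
The complementary invariant subspace has dimension $q$, and $\xi\in[0,B]^m$.
Hence all the vectors $\xi$ under consideration are covered by
$O_B(e^{\kappa N}\rho^{qN})$ balls of radius $\rho^{-N}$.

The map $\xi\mapsto s=\xi/\sum\xi_i$ is Lipschitz on
$\{\xi\ge0,\ \sum\xi_i\ge1/B\}$. Thus $\Ek_N(\gamma,B)$ is covered by the same
number of sets of diameter $O_B(\rho^{-N})$. Consequently
$\dim_H\Ek(\gamma)\le q+\kappa/\log\rho$, which is less than $q+\eta$ for small
$\gamma$.
\end{proof}

\section{The self-similar flow}

In this section $\zeta$ is primitive and $s=u$. Other multiples of $u$ only
rescale the spectral parameter. We prove \cite[Theorems 5.1 and 6.2]{BS14}.

\subsection{Away from zero}

\begin{theorem}
Suppose that $\theta$ has a Galois conjugate $\lambda\ne\theta$ with
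$|\lambda|>1$. There is $\gamma>0$ such that
$\sigma_a([\om-r,\om+r])\le C_B(\log(1/r))^{-\gamma}$ for all letters $a$, all
$B>1$, $|\om|\in[B^{-1},B]$ and $0<r\le1/2$.
\end{theorem}

\begin{proof}
We follow the idea of \cite{BS14}, with a field norm in place of Garsia's lemma.
For $\xi=\om u$ we have $\tau_n=\om L(v)\theta^n$, so we may take for $P$ the
minimal polynomial of $\theta$. For a root $z$ of $P$ write
$P(t)/(t-z)=\sum_iQ_i(z)t^i$, where the $Q_i$ are integer polynomials
independent of $z$. Put $Y_n(z)=\sum_iQ_i(z)K_{n+i}$. Then
\[
Y_{n+1}(z)-zY_n(z)=d_n,\qquad Y_n(\theta)=P'(\theta)\tau_n+O(1),
\]
and $Y_n(z)=O(1)$ for $z\ne\theta$. For $n\ge n_0(B)$ the algebraic integer
$Y_n(\theta)$ is nonzero, so its norm $\prod_zY_n(z)$ is a nonzero integer.
Hence $|Y_n(\lambda)|\ge C_B^{-1}\theta^{-n}$.

If $d_n=\dots=d_{n+j-1}=0$, then $\lambda^jY_n(\lambda)=Y_{n+j}(\lambda)=O(1)$,
which forces $j\le n\log\theta/\log|\lambda|+O_B(1)$. Fix an integer
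$M>1+\log\theta/\log|\lambda|$. For $n\ge n_1(B)$, each interval $[n,Mn)$ thus
contains the index of a nonzero digit. Therefore
$\sum_{n<N}d_n^2\ge\log_MN-O_B(1)$. Lemma~\ref{lem-digits} gives
$T_N(\om u)\le C_BN^{-c_1/\log M}$, and \eqref{eq-red} finishes the proof.
\end{proof}

\subsection{At zero}
A function $f\in L^2$ is \emph{cylindrical} if $f(x,t)=\psi_{x_0}(t)$ for
$0\le t<u_{x_0}$. Let $I(f)\in\C^m$ be the vector with entries
$\int_0^{u_b}\psi_b$.

\begin{theorem}
Suppose that $\Sf$ has a simple eigenvalue $\theta_2\in(1,\theta)$, with
eigenvector $e_2$, and that all eigenvalues other than $\theta$ and $\theta_2$
are smaller than $\theta_2$ in modulus. Put $\alpha=\log_\theta\theta_2$. Let
$f$ be cylindrical, of mean zero, with $\ip{I(f)}{e_2}\ne0$. Then there is a
nonzero locally finite measure $\nu$ on $\R$ such that, for every $c>0$,
\[
\lim_{N\to\infty}\theta^{N(2-2\alpha)}\sigma_f([-c\theta^{-N},c\theta^{-N}])
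=\nu([-c,c]).
\]
\end{theorem}

\begin{proof}
Let $F$ be cylindrical with $(\Sf^t)^nI(F)=O(\theta^{\beta n})$, where
$0<\beta<1$. Lemma~\ref{lem-dev} and \eqref{eq-fejer} give, for all $R,r>0$,
\begin{equation}\label{eq-zero}
\sup\Bigl|\int_0^RF\circ h_t\,dt\Bigr|\le C(1+R^\beta),\qquad
\sigma_F([-r,r])\le Cr^{2-2\beta}.
\end{equation}
(For $r\ge1$ the second bound is trivial.) The letter frequencies form a
Perron--Frobenius eigenvector of $\Sf$. So the hypotheses on $f$ imply
\[
(\Sf^t)^nI(f)=\theta_2^nJ+O(\theta^{\beta n})
\quad\text{for some }J\ne0\text{ and }\beta\in(0,\alpha).
\]

The map $Z(x,t)=h_{\theta t}(\zeta(x),0)$ satisfies
$Z\circ h_t=h_{\theta t}\circ Z$. By unique ergodicity it preserves the measure.
The operator $UF=(\theta/\theta_2)F\circ Z$ preserves cylindrical functions, and
\[
I(UF)=\theta_2^{-1}\Sf^tI(F),\qquad
\sigma_{UF}(A)=\theta^{2-2\alpha}\sigma_F(\theta^{-1}A).
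\]
Thus the expression under the limit is $\sigma_{f_N}([-c,c])$, where $f_N=U^Nf$.
Now \eqref{eq-zero} applies to $f$ with exponent $\alpha$, and to $Uf-f$ with
exponent $\beta$. If $\Pi$ is the spectral projection for $[-c,c]$, then
\[
\|\Pi(f_{N+1}-f_N)\|_2^2=\sigma_{U^N(Uf-f)}([-c,c])
\le Cc^{2-2\beta}\theta^{-2N(\alpha-\beta)} .
\]
So $\Pi f_N$ converges in $L^2$. Hence the measures $\sigma_{f_N}$ converge in
total variation on every bounded interval, and we let $\nu$ be the limit.

Suppose that $\nu=0$. Choose $b$ with $J_b\ne0$ and let
$A_N=\int_0^{u_b}f_N\circ h_t\,dt$. By \eqref{eq-zero},
$\sigma_{f_N}([-c,c])\le Cc^{2-2\alpha}$ for all $N$ and $c$. Summing over
dyadic intervals, we get
\[
\|A_N\|_2^2\le\sigma_{f_N}([-c,c])+\int_{|\om|>c}\om^{-2}\,d\sigma_{f_N}
\le\sigma_{f_N}([-c,c])+Cc^{-2\alpha}.
\]
Letting $N\to\infty$ and then $c\to\infty$ shows that $A_N\to0$ in $L^2$. On the
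other hand, \eqref{eq-zero} bounds the integral of $f_N$ over any orbit segment
of length $t$ by $C(\theta_2^{-N}+t^\alpha)$. For $x_0=b$ it follows that
\[
A_N(x,t)=I(f_N)_b+O(\theta_2^{-N}+t^\alpha),\qquad I(f_N)_b\to J_b .
\]
So $|A_N|\ge|J_b|/2$ on a fixed set of positive measure for all large $N$, a
contradiction.
\end{proof}

\end{document}
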